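# On Out-of-Sample Prediction with Noisy Covariates at Every Fixed Design: Minimax Rates without Low Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the minimax risk of out-of-sample prediction in error-in-variables regression around every bounded fixed design. The risk is an explicit function of the singular values of the design. It holds for all numbers of training points $n$, test points $m$ and covariates $p$, with no condition on rank or spectral gaps. Principal component regression (PCR) attains it under the usual second-moment bound on covariate shift, but can be polynomially suboptimal otherwise. A predictor that pools information across the noisy test points attains it in all cases. For synthetic controls with diffuse weights and $n\le p$, the minimax mean squared error over all bounded panels, of any rank, is of order $1/n+(nmp)^{-1/3}$.

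## 1 Introduction

We study prediction in a linear model whose covariates are deterministic and measured with noise. The data are
$$
y=X\beta^*+\varepsilon,\qquad Z=X+W,\qquad Z'=X'+W'. \tag{1}
$$
Here $X\in\mathbb R^{n\times p}$ and $X'\in\mathbb R^{m\times p}$ hold the unobserved training and test covariates, and $\varepsilon,W,W'$ are noise. A predictor $\hat y$ is computed from $(y,Z,Z')$ and judged by
$$
\mathrm{MSE}=\frac1m|\hat y-X'\beta^*|^2 .
$$

Agarwal, Shah and Shen (2020) analyzed PCR in this model. They obtained the rate $1/n$, up to logarithms, when $n\asymp m\asymp p$, the designs have known bounded ranks and balanced spectra, and the rows of $X'$ lie in the row space of $X$. They left open the treatment of approximately low-rank designs, of unknown rank, and of the best relative scaling of $(n,m,p)$. For prediction, these problems are special cases of two questions.

> **Q1:** Given an arbitrary design $X$, how accurately can the test responses be predicted?
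>
> **Q2:** Does PCR reach that accuracy, and if not, what does?

### 1.1 Contributions

*The minimax risk.* We answer Q1 with an explicit function $R$ of the singular values of $X$. One predictor has risk $O(R)$ at every $X$. At every bounded $X$, no predictor does better, even if it is told $X$ up to the noise level. The bounds match without logarithmic factors.

*Optimality of PCR.* The answer to Q2 depends on the test design. If only its second moment is controlled, PCR with a data-driven cutoff is optimal. If each test point has small leverage, the optimal predictor uses the other test points to improve each prediction. For bounded designs of unrestricted rank and $n=m=p$, it achieves $1/n$. Every method that treats test points one at a time is limited to $n^{-2/3}$.

*Applications to synthetic controls.* We obtain the minimax rate for the counterfactual trajectory with any number of factors of any strength. With diffuse weights and $n\le p$, the rate $1/n$ is attainable exactly when the rank is $O(mp/n)$.

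### 1.2 Organization

Section 2 describes the predictor and Section 3 states the assumptions. Section 4 answers Q1 and Q2. Section 5 treats synthetic controls, Section 6 reviews related work, and Section 7 lists what remains open. The longer proofs are in the appendices.

### 1.3 Notation

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. The matrix $\mathrm{off}(A)$ is $A$ with its diagonal set to zero, and $A_I$ consists of the columns indexed by $I$. The singular values of $X$ are $s_1\ge\dots\ge s_d$, where $d=n\wedge p$, and $s_j=0$ for $j>d$. We put $V_k=\sum_{j\le k}s_j^{-2}\in[0,\infty]$. The letters $C,c$ and the symbols $\lesssim,\asymp$ refer to absolute constants.

## 2 Pooled Principal Component Regression

### 2.1 Observations and Inputs

Besides $(y,Z,Z')$, the algorithm takes noise levels $\sigma,\gamma>0$, radii $a,B>0$ and an integer $\kappa\in[1,m]$. Section 3 gives their meaning. Let $\nu=\gamma(\sqrt n+\sqrt p)$. For a sequence $s$ of singular values define $R(s)=R_0+R_1+R_2+R_3$ by
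$$
\begin{aligned}
R_0&=B^2\min\{\gamma^2,a^2s_1^2\}+a^2\min_k\big\{\sigma^2(k\wedge\kappa)+B^2s_{k+1}^2\big\},\\
R_1&=\max_{\kappa\le q\le m}\ \min_k\Big\{\frac qm\gamma^2\sigma^2V_k+\frac\kappa q\,a^2B^2s_{k+1}^2\Big\},\\
R_2&=\min_{k\le k'}\Big\{\gamma^2\sigma^2V_k+\gamma^2B^2\sqrt{\frac{k'-k}{m}}+a^2B^2s_{k'+1}^2\Big\},\\
R_3&=a^2B^2\nu^2 .
\end{aligned}\tag{2}
$$
All indices are integers, with $0\le k,k'\le d$.

We describe the algorithm, and give all proofs, for $\gamma=\sigma=1$. To reduce to this case, divide $Z,Z'$ by $\gamma$ and $y$ by $\sigma$, replace $B$ by $\gamma B/\sigma$, and multiply the output by $\sigma$.

### 2.2 Description of Algorithm

Below, $C_1\ge1$ is an absolute constant fixed in Appendix A.3.

*I: Selecting components.* Let $Z=\sum_j\hat s_j\hat u_j\hat v_j^T$ be the singular value decomposition. Set
$$
\hat R=R(\hat s),\qquad \tau=\frac{\sqrt{\hat R}}{aB},\qquad h^2=\frac{m\hat R}{B^2},\qquad K=\frac{h^4}{m}.
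$$
Keep the $\hat k$ components with $\hat s_j>\tau$. Collect them in $\hat U$, $\hat V$ and $S=\mathrm{diag}(\hat s_1,\dots,\hat s_{\hat k})$, and form the test scores $Y=Z'\hat V$. Let $k_1\le\hat k$ be the largest index with $\sum_{j\le k_1}\hat s_j^{-2}\le2\hat R$. Call the first $k_1$ components *strong*, and those in $I=\{k_1+1,\dots,\hat k\}$ *intermediate*.

*II: Pooling across test points.* Split $I$ into the nonempty bands $\{j\in I:2^i\tau<\hat s_j\le2^{i+1}\tau\}$. Scan the bands from weakest to strongest. Add a band to the current group if the total size stays at most $m$, and otherwise start a new group with it. This gives groups $I_1,\dots,I_L$. Let $t_l$ be the upper endpoint of the top band in $I_l$, and let $n_{gl}=|I_g|+\dots+|I_l|$.

Let $D_l$ be the diagonal matrix with entries
$$
(D_l)_{jj}=\frac1{h^2}\left\{\frac{\hat s_j^2}{t_l^2}+\Big(\frac{m+n_{gl}}{K}\Big)^{1/4}\right\}^{-1}\qquad(j\in I_g,\ g\le l), \tag{3}
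$$
and zeros elsewhere. Start from the $m\times m$ identity $F_0$. For $l=1,\dots,L$, let $\Delta_l$ be the spectral projection of
$$
F_{l-1}\,\mathrm{off}(YD_lY^T)\,F_{l-1}
$$
for eigenvalues above $5C_1$, and put $F_l=F_{l-1}-\Delta_l$. The pooled scores are $\tilde Y_{I_g}=(\Delta_1+\dots+\Delta_g)Y_{I_g}$.

*III: Out-of-sample prediction.* Define $\hat A\in\mathbb R^{m\times\hat k}$ as follows. Its strong columns are those of $YS^{-1}$. With $S_I=\mathrm{diag}(\hat s_j)_{j\in I}$, its intermediate columns solve the convex program
$$
\hat A_I=\arg\min\big\{\|A\|_F:\ \|AS_I-\tilde Y_I\|^2\le C_1m\big\}. \tag{4}
$$
Output $\hat y=\hat A\hat U^Ty$, which is zero if $\hat k=0$.

### 2.3 Relation to PCR

If $I$ is empty, then $\hat y=Z'\hat VS^{-1}\hat U^Ty$, which is ordinary PCR. The intermediate components may carry too much signal to discard, yet they are too noisy to use separately at each test point. Step II keeps them only along those combinations of test points where signal is visible. The cutoff $\tau$ need not lie in a spectral gap and can be far above the noise level $\nu$.

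## 3 Problem Setup

### 3.1 Assumptions

A random vector $w$ is *$\gamma$-subgaussian* if $\mathbb Ee^{\langle v,w\rangle}\le e^{\gamma^2|v|^2/2}$ for all $v$.

**Assumption 3.1 (Noise).** The vector $\varepsilon$ and the rows of $W$ and $W'$ are mutually independent. The rows are $\gamma$-subgaussian, $\mathbb E\varepsilon=0$, and $\|\mathrm{Cov}(\varepsilon)\|\le\sigma^2$.

The noise laws are unknown. They may vary between rows, and the coordinates of a row may be dependent.

**Assumption 3.2 (Coefficients).** $|\beta^*|\le B$.

**Assumption 3.3 (Leverage).** The matrix $H=X'(X^TX+\nu^2\mathrm{Id})^{-1}X'^T$ satisfies
$$
\|H\|\le ma^2,\qquad \max_iH_{ii}\le\kappa a^2 .
$$

Every pair $(X,X')$ satisfies this for some $(a,\kappa)$, so it measures the amount of extrapolation. If subspace inclusion holds, say $X'=AX$, then $H\preceq AA^T$. The two extreme values of $\kappa$ are familiar.

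- For $\kappa=m$, the assumption is the covariate shift bound $X'^TX'/m\preceq a^2(X^TX+\nu^2\mathrm{Id})$. For example, $X'=X$ allows $a^2=1/n$.
- For $\kappa=1$, it says that each test point has leverage at most $a^2$. This holds if each test point is a combination of training points whose weight vector has norm at most $a$.

An *instance* consists of $(X,X',\beta^*)$ and the noise laws. It is *admissible* if Assumptions 3.1–3.3 hold. For a set $\mathcal X$ of designs, define
$$
\mathfrak M(\mathcal X)=\inf_{\hat y}\ \sup\big\{\mathbb E\,\mathrm{MSE}:\ \text{admissible instances with }X\in\mathcal X\big\}.
$$

## 4 Main Results

### 4.1 The Minimax Risk

> **Q1:** Given an arbitrary design $X$, how accurately can the test responses be predicted?

Write $R(X)$ for (2) evaluated at the singular values of $X$.

**Theorem 4.1.** *For every admissible instance, pooled PCR satisfies $\mathbb E\,\mathrm{MSE}\le C\,R(X)$.*

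**Theorem 4.2.** *Let $X_0\in\mathbb R^{n\times p}$, and evaluate (2) at its singular values.*

1. *$\mathfrak M(\{X_0\})\ge c\,(R_0+R_1+R_2)$.*
2. *If $d\ge4$ and $\|X_0\|_F^2\le\gamma^2np$, then $\mathfrak M(\{X:\|X-X_0\|\le7\nu\})\ge c\,R_3$.*

*Both bounds hold even if all noise entries are required to be independent and Gaussian.*

**Corollary 4.1.** *Let $d\ge4$ and $\|X_0\|_F^2\le\gamma^2np$, which holds if the entries of $X_0$ are bounded by $\gamma$. Then*
$$
\mathfrak M\big(\{X:\|X-X_0\|\le7\nu\}\big)\asymp R(X_0),
$$
*and pooled PCR attains this rate without knowing $X_0$.*

*Proof.* By Lemma A.1, $R(X)\lesssim R(X_0)$ on this neighborhood. Apply the two theorems. ∎

*Interpretation.* Uniformly consistent prediction around $X_0$ is possible exactly when $R(X_0)\to0$. The four terms have different sources.

- $R_0$ is the first-order effect of noise in the test covariates and in the responses.
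- $R_1$ comes from the product of these two noises. In the hardest instances there are $q$ distinct test points, each repeated about $m/q$ times.
- $R_2$ is the cost of learning which combinations of test points carry signal.
- $R_3$ comes from weak factors that cannot be distinguished from measurement error.

The first three terms persist when $X$ is known exactly. If $a^2n\lesssim1$, $\gamma^2B^2p\lesssim\sigma^2$ and $s_1\ge\nu$, then $R_3\lesssim R_0$. In that case noise in the training covariates has no effect on the rate.

Call the choice $\gamma=\sigma=\kappa=1$, $a^2=1/n$, $B^2=1/p$ the *diffuse setting*. These radii are the norms of uniform averages. Let $\mathcal X_r$ be the set of designs of rank at most $r$ with entries in $[-1,1]$.

**Corollary 4.2.** *In the diffuse setting with $1\le r\le n\le p$,*
$$
\mathfrak M(\mathcal X_r)\asymp\frac1n+\min\Big\{\sqrt{\frac r{nmp}},\ (nmp)^{-1/3}\Big\}.
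$$
*With no rank restriction, the rate is $1/n+(nmp)^{-1/3}$.*

*Proof.* Let $k_*=r\wedge(nmp)^{1/3}$ and $\delta=\sqrt{k_*/(nmp)}$. The claimed rate is $1/n+\delta$.

Since $\sum_js_j^2\le np$, at most $r\wedge\delta^{-1}=k_*$ singular values satisfy $s_j^2>np\delta$. Taking $k=\#\{j:s_j^2>qnp\delta\}$ gives $R_1\le2\delta$. Taking $k=0$ and $k'=\#\{j:s_j^2>np\delta\}$ gives $R_2\le\delta\sqrt{n/p}+\delta$. Also $R_0+R_3\lesssim1/n$.

For the lower bound, the all-ones design has $R_0\ge1/n$. Next let $k\in(k_*/2,k_*]$ be a power of two. Replace each entry of a $k\times k$ Hadamard matrix by a constant $\lfloor n/k\rfloor\times\lfloor p/k\rfloor$ block, and pad with zeros. The result has $k$ equal singular values, with squares at least $np/(4k)\ge np\delta/4$. Scale it down to make these squares equal $np\delta/4$. Then $q=1$ gives
$$
R_1\ge\min\{\delta/4,\ 4k/(nmp\delta)\}=\delta/4 .
$$
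For the last claim take $r=n$. The first term in the minimum is then the smaller one only if $mp>n^2$, in which case both are below $1/n$. ∎

### 4.2 Optimality of PCR

> **Q2:** Does PCR reach that accuracy, and if not, what does?

**Corollary 4.3.** *If $\kappa=m$, and in particular if $m=1$, ordinary PCR with cutoff $\tau$ attains the rate in Corollary 4.1.*

*Proof.* By (9) in Appendix A.2, $I$ is empty when $\kappa=m$. ∎

Pooling can be necessary when $\kappa<m$. Let $Z^{(k)}$ denote the rank-$k$ truncation of $Z$. The version of PCR in Agarwal, Shah and Shen (2020) truncates both matrices and predicts $Z'^{(\ell)}(Z^{(k)})^\dagger y$.

**Proposition 4.1.** *Consider the diffuse setting with $n=p$ and $X\in\mathcal X_n$, where the minimax rate is $1/n+(mn^2)^{-1/3}$. The following predictors have worst-case risk at least $cn^{-2/3}$.*

1. *For every $m$, any predictor whose $i$th coordinate uses only $y$, $Z$ and the $i$th row of $Z'$.*
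2. *For large $n$ and even $m\le n^{2/3}$, the predictor $Z'^{(\ell)}(Z^{(k)})^\dagger y$, with $k$ and $\ell$ any functions of $(Z,Z')$.*

The first class includes every method that fits coefficients on the training data and multiplies them by $Z'$.

### 4.3 Discussion

#### 4.3.1 Approximately Low-Rank Designs

Suppose $n=p$, $\gamma=\sigma=1$, $a^2=B^2=1/n$, and $s_j=nj^{-\alpha}$ with $\alpha>1/2$. Up to constants depending on $\alpha$, we have $V_k=k^{2\alpha+1}/n^2$, and balancing the terms in (2) gives
$$
\frac1n+(mn^2)^{-\frac{2\alpha}{4\alpha+1}}\quad(\kappa=1),\qquad\quad
\Big(\frac mn\wedge n^{-\frac{2\alpha}{2\alpha+1}}\Big)+n^{-\frac{4\alpha}{4\alpha+1}}\quad(\kappa=m).
$$
Both rates are optimal by part 1 of Theorem 4.2.

#### 4.3.2 Balanced Spectra

Suppose $X$ has rank $r$ and $s_r^2\asymp np/r$. Suppose also that subspace inclusion holds, and that the covariates, expected responses and noise levels are bounded. After projecting $\beta^*$ onto the row space of $X$, we may take $\kappa=1$, $a^2\asymp r/n$ and $B^2\asymp r/p$. Choosing $k=k'=r$ in (2) gives $\mathbb E\,\mathrm{MSE}=O(r^2/(n\wedge p))$. No relation between $n$, $m$ and $p$ is needed.

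#### 4.3.3 Missing Entries

Suppose the true covariates lie in $[-1,1]$ and each noisy entry is revealed independently with known probability $\rho$. Fill the missing entries with zero and divide by $\rho$. Conditioning on the mask and applying Hoeffding's lemma shows that the new noise rows are $(\gamma+1)/\rho$-subgaussian. Theorem 4.1 applies with this noise level. We do not claim that the resulting dependence on $\rho$ is optimal.

## 5 Synthetic Controls

### 5.1 Framework

In a synthetic control study (Abadie et al., 2010), $Z$ and $Z'$ record $p$ control units over $n$ pre-treatment and $m$ post-treatment periods. The vector $y$ records the treated unit before treatment, and $X'\beta^*$ is its expected counterfactual trajectory. Thus $B$ bounds the norm of the unit weights. For $\kappa=1$, Assumption 3.3 holds if each post-treatment period can be reproduced by time weights of norm at most $a$. Arkhangelsky et al. (2021) also use both kinds of weights.

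### 5.2 Guarantees

Corollary 4.2 gives the minimax error for the trajectory with $r$ factors of arbitrary strength. The error is of order $1/n$ if and only if $r\lesssim mp/n$. In particular, once $mp\gtrsim n^2$, a low-rank assumption does not improve the rate in the diffuse setting.

For square panels of unrestricted rank, the error per period falls from $n^{-2/3}$ to $1/n$ as $m$ grows from $1$ to $n$. This happens although the added periods contain no untreated outcome of the treated unit.

## 6 Related Works

### 6.1 Principal Component Regression

The model and the subspace inclusion condition come from Agarwal, Shah and Shen (2020), who build on Amjad et al. (2018). Their prediction bound proceeds through estimation of the minimum-norm coefficient vector. Ours does not, which is why no lower bound on the singular values is needed.

Agarwal et al. (2021) allow approximately low-rank covariates, with out-of-sample guarantees for random designs. Bing et al. (2021) study PCR in random-design factor models.

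### 6.2 Error-in-Variables and Panel Data

Hirshberg (2021) proves upper bounds for regularized least squares with a fixed, approximately low-rank design and weak factors. Yan and Wainwright (2024) give instance-optimal entrywise inference for low-rank panels under a signal strength condition.

Dang, Patil and Rinaldo (2026) obtain minimax prediction rates with measurement error and decaying spectra. They assume Gaussian random designs with a common training and test law, $n\asymp p$, and isotropic measurement noise of vanishing variance. Their predictors act on one test point at a time. We know of no earlier characterization for arbitrary fixed designs, or of the dependence on $m$.

### 6.3 Estimation of Functionals

When $X$ and $X'$ are known, our problem is linear recovery over an ellipsoid (Juditsky and Nemirovski, 2018; Pathak et al., 2024). When $X$ is known and $m=1$, it is estimation of an inner product. In that case the tradeoff in $R_1$ is the classical one for quadratic functionals (Donoho and Nussbaum, 1990; Singh et al., 2018).

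We also use two known devices. Deleting the diagonal of a Gram matrix removes heteroskedastic bias (Florescu and Perkins, 2016; Cai et al., 2021). The dyadic decomposition in Appendix A.5 is the standard approach to triangular truncation, which in general loses a logarithm (Kwapień and Pełczyński, 1970). The weights (3) are chosen to avoid that loss.

## 7 Conclusion

Formula (2) gives the difficulty of out-of-sample prediction around any bounded fixed design. Pooled PCR adapts to the design, but it needs $(a,B,\kappa,\sigma,\gamma)$ up to constant factors. We have not determined the cost of adapting to these quantities. Nor have we addressed estimation of $\beta^*$ itself, or the sharp dependence on the fraction of missing entries for general spectra.

## Appendix A. Proof of Theorem 4.1

**Lemma A.1.** *If $\max_j|\tilde s_j-s_j|\le\delta$, then $R(\tilde s)\lesssim R(s)+a^2B^2\delta^2$.*

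*Proof.* Replace each index $k$ in (2) by $k^\circ=k\wedge\#\{j:s_j>2\delta\}$. Then $V_{k^\circ}(\tilde s)\le4V_k(s)$ and $\tilde s_{k^\circ+1}\le s_{k+1}+3\delta$. Neither $k\wedge\kappa$ nor $k'-k$ increases. Finally, $\tilde s_1\le s_1+\delta$. ∎

Put $\Lambda=2+\|W\|/\nu$. We will prove
$$
\mathbb E[\mathrm{MSE}\mid W]\lesssim\Lambda^4\hat R. \tag{5}
$$
Weyl's inequality and Lemma A.1 give $\hat R\lesssim\Lambda^2R(X)$. Lemma D.1(a) gives $\mathbb E\Lambda^6\lesssim1$. Hence (5) implies the theorem. From now on we condition on $W$.

### A.1 Reduction to a Sequence Model

Let $\bar X$ be $X$ stacked on top of $\nu\,\mathrm{Id}$. Then $X'=\bar A\bar X$, where $\bar A=X'(\bar X^T\bar X)^{-1}\bar X^T$ satisfies $\bar A\bar A^T=H$. Define
$$
M=X'\hat V,\qquad N=W'\hat V,\qquad A=MS^{-1},\qquad b=S^{-1}\hat U^TX\beta^* .
$$
Then $Y=M+N$ and $\hat U^Ty=Sb+\hat U^T\varepsilon$. The rows of $N$ are independent and $1$-subgaussian.

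Note that $\tau\ge\nu$, and that
$$
X\hat VS^{-1}=\hat U-W\hat VS^{-1},\qquad S^{-1}\hat U^TX=\hat V^T-S^{-1}\hat U^TW .
$$
It follows that
$$
AA^T\preceq\Lambda^2H,\qquad |b|\le\Lambda B. \tag{6}
$$

With $G=\hat VS^{-1}\hat U^T$ we have $X'\beta^*-Mb=\bar A\bar X(\mathrm{Id}-GX)\beta^*$. Moreover,
$$
X(\mathrm{Id}-GX)=Z(\mathrm{Id}-GZ)+ZGW-W(\mathrm{Id}-GZ)-WGW .
$$
This matrix has norm at most $\tau(1+\|W\|/\tau)^2$, and $\|\mathrm{Id}-GX\|\le1+\|W\|/\tau$. Therefore
$$
|X'\beta^*-Mb|^2\le ma^2\Lambda^4\tau^2B^2=\Lambda^4m\hat R .
$$
This proves (5) if $\hat k=0$, so assume $\hat k\ge1$. Since $\hat A$ is independent of $\varepsilon$, it remains to show that
$$
\mathbb E|(\hat AS-M)b|^2+\mathbb E\|\hat A\|_F^2\lesssim\Lambda^4m\hat R. \tag{7}
$$

### A.2 Consequences of the Choice of Cutoff

In this subsection (2) is evaluated at $\hat s$. Since $\hat R<a^2B^2\hat s_1^2$, the first term of $R_0$ equals $B^2$. A minimizing $k$ in its second term has $\hat s_{k+1}\le\tau$, so $k\ge\hat k$. Together with (6), this gives
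$$
B^2\le\hat R,\qquad m\le h^2\le K,\qquad \|A\|_F^2\le\Lambda^2ma^2(\hat k\wedge\kappa)\le\Lambda^2m\hat R. \tag{8}
$$

Let $\bar\tau=\tau\sqrt{m/\kappa}$, so that $h^2=\kappa a^2\bar\tau^2$. For $t\in[\tau,\bar\tau]$ take $q=\lfloor\kappa t^2/\tau^2\rfloor$ in $R_1$. The minimizing $k$ has $\hat s_{k+1}\le t$ and $V_k\le m\hat R/q$. Thus
$$
\sum_{j:\,\hat s_j>t}\hat s_j^{-2}\le\frac{2\hat R\,\bar\tau^2}{t^2}\quad(\tau\le t\le\bar\tau),\qquad\text{and hence}\quad \tau<\hat s_j\le\bar\tau\quad(j\in I). \tag{9}
$$
Likewise, a minimizing pair in $R_2$ has $k'\ge\hat k$, $V_k\le\hat R$ and $k'-k\le K$. So $|I|\le K$.

The construction of the groups now gives
$$
L\le m,\qquad \tau\le t_l/2<\bar\tau,\qquad t_{l+1}\ge2t_l,\qquad |I_l|+|I_{l+1}|>m .
$$
Call a group *small* if it has at most $m$ elements. Every other group is a single band.

The strong columns contribute at most $C(m|b|^2+\|A\|_F^2+m\hat R)\lesssim\Lambda^2m\hat R$ to (7). We therefore restrict all matrices, and $b$, to the indices in $I$.

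### A.3 The Gram Matrices

By (3) and (8), $\|D_l\|\le h^{-2}(K/m)^{1/4}=1/(h\sqrt m)\le1/m$. List the indices of $I_l,I_{l-1},\dots,I_1$ in this order. The $i$th index belongs to a group $g$ with $n_{gl}\ge i$. Hence
$$
\|D_l\|_F^2\le h^{-4}\sum_{i\le K}(K/i)^{1/2}\le2/m .
$$

Let $P_l$ project onto the row space of $MD_l^{1/2}$. It has rank at most $m$, so $\|D_l^{1/2}P_l\|_F^2\le1$.

Let $T_l$ be the diagonal matrix that agrees with $S^{-1}$ on $I_{l+1},\dots,I_L$, and also on $I_l$ if that group is not small. It is zero elsewhere. All of these indices have $\hat s_j>t_l/2$, so (9) gives
$$
\|T_l\|_F^2+m\|T_l\|^2\lesssim(\hat R\bar\tau^2+m)/t_l^2. \tag{10}
$$

Let $\xi$ be the maximum over $l$ of the following quantities, with $0/0=0$:
$$
\|ND_l^{1/2}P_l\|^2,\qquad\|\mathrm{off}(ND_lN^T)\|,\qquad\frac{\|NT_l\|^2}{\|T_l\|_F^2+m\|T_l\|^2},\qquad\frac{\|N_{I_l}\|^2}{m}\,1\{I_l\text{ small}\}.
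$$
There are at most $4m\le e^{2m}$ of them. By Lemma D.1 and a union bound, we can fix $C_1$ so that
$$
\mathbb P(\xi>C_1u)\le e^{-mu}\qquad(u\ge1). \tag{11}
$$

Put $Q_l=MD_lM^T$ and $\Gamma_l=\mathrm{off}(YD_lY^T)$. By (3) and (6),
$$
Q_l\preceq\frac{t_l^2}{h^2}AA^T,\qquad (Q_l)_{ii}\le\frac{4\bar\tau^2}{h^2}\Lambda^2\kappa a^2=4\Lambda^2. \tag{12}
$$
For a unit vector $f$ we have $|f^TMD_lN^Tf|\le(\xi f^TQ_lf)^{1/2}$. Thus the cross term $MD_lN^T+ND_lM^T$ lies between $\pm(Q_l/2+2\xi\,\mathrm{Id})$. Its $i$th diagonal entry is at most $(Q_l)_{ii}+\xi$ in absolute value. Consequently
$$
\tfrac12Q_l-(8\Lambda^2+4\xi)\,\mathrm{Id}\ \preceq\ \Gamma_l\ \preceq\ \tfrac32Q_l+4\xi\,\mathrm{Id}. \tag{13}
$$

### A.4 Bounding the Variance

Suppose first that $\xi\le C_1$. A unit vector $f$ in the range of $\Delta_l$ has $f^T\Gamma_lf>5C_1$. By (12) and (13), it satisfies $|A^Tf|^2\gtrsim h^2/t_l^2$. These ranges are mutually orthogonal, so
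$$
\sum_l\frac{\mathrm{rank}(\Delta_l)}{t_l^2}\lesssim\frac{\|A\|_F^2}{h^2}. \tag{14}
$$

Subtract $\Delta_gN_{I_g}$ from $\tilde Y_{I_g}$ for each small group, and write the result as $A^\circ S$. The subtracted blocks have orthogonal ranges and disjoint column sets. Together they have squared norm at most $C_1m$, so $A^\circ$ is feasible in (4).

The matrix $A^\circ$ is the sum of $\sum_l\Delta_lNT_l$ and a matrix whose columns are orthogonal projections of those of $A$. By (10) and (14),
$$
\|\hat A\|_F^2\lesssim\|A\|_F^2+\sum_l\mathrm{rank}(\Delta_l)\|NT_l\|^2\lesssim\|A\|_F^2\Big(1+\frac{\hat R}{\kappa a^2}+\frac m{h^2}\Big)\lesssim\Lambda^2m\hat R .
$$
The last step uses (8).

If $\xi>C_1$, use the feasible point $\tilde YS^{-1}$. It gives $\|\hat A\|_F\le\|A\|_F+\|NS^{-1}\|_F$. Minkowski's inequality and (9) at $t=\tau$ give $(\mathbb E\|NS^{-1}\|_F^4)^{1/2}\lesssim m^2\hat R$. By Cauchy–Schwarz and (11), the noise term contributes at most $Cm^2e^{-m/2}\hat R$ on this event. Altogether, $\mathbb E\|\hat A\|_F^2\lesssim\Lambda^2m\hat R$.

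### A.5 Bounding the Bias

Set $\Delta_{L+1}=F_L$. Then
$$
(\hat AS-M)b=(\hat AS-\tilde Y)b+Nb-\sum_{1\le g<l\le L+1}\Delta_lY_{I_g}b_{I_g}. \tag{15}
$$
The first two terms have mean square $O(m|b|^2)$. We show that the sum has mean square $O(\Lambda^2h^2|b|^2)$. Since $m\le h^2$ and $h^2|b|^2\le\Lambda^2m\hat R$, this will prove (7).

*A dyadic decomposition.* With the convention $|I_{L+1}|=m$, place group $g$ at
$$
x_g=\frac{|I_1|+\dots+|I_{g-1}|+|I_g|/2}{2K}\in[0,1).
$$
For $g<l$, both $m$ and $n_{g,l-1}$ are at most $4K(x_l-x_g)$. Thus
$$
(m+n_{g,l-1})/K\le8(x_l-x_g). \tag{16}
$$

Each pair $g<l$ determines a unique half-open dyadic interval $J$ with $x_g$ in its left half and $x_l$ in its right half. For such a $J$, let $b_J$ agree with $b$ on the groups in the left half and vanish elsewhere. Let $\Pi_J$ be the sum of the $\Delta_l$ with $x_l$ in the right half. The sum in (15) equals
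$$
\sum_J\Pi_JNb_J+\sum_J\Pi_JMb_J .
$$
Among intervals of one length, the $\Pi_J$ are mutually orthogonal and the $b_J$ have disjoint supports.

*The noise part.* Intervals of one length contribute mean square at most $\sum_J\mathbb E|Nb_J|^2\le m|b|^2$. By (16), the number of lengths is at most $1+\log_2(8K/m)\lesssim h/\sqrt m$. The total mean square is therefore $O(h^2|b|^2)$.

*The signal part.* By construction $F_l\Gamma_lF_l\preceq5C_1\mathrm{Id}$. So (13) gives
$$
\|F_lMD_l^{1/2}\|^2\le\Theta^2:=10C_1+16\Lambda^2+8\xi .
$$
Let $g_J$ be the last group in the left half of $J$. The map $J\mapsto g_J$ is injective, because $J$ is the interval determined by the pair $(g_J,g_J+1)$. Put
$$
\mu_J=|Sb_J|/t_{g_J},\qquad\lambda_J=(8\,\mathrm{length}(J))^{1/8}|b_J| .
$$
If $x_l$ lies in the right half of $J$, then (3) and (16) yield
$$
|F_{l-1}Mb_J|\le\Theta\,|D_{l-1}^{-1/2}b_J|\le\Theta h\big(2^{g_J+1-l}\mu_J+\lambda_J\big), \tag{17}
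$$
where the inverse is taken on the support of $b_J$. Call $l$ *near* for $J$ if $2^{g_J+1-l}\mu_J>\lambda_J$, and *far* otherwise.

The far indices form a final segment. If $l$ is the first of them, all their projections have ranges inside that of $F_{l-1}$. By (17), their joint contribution to $\Pi_JMb_J$ has norm at most $2\Theta h\lambda_J$. By orthogonality, intervals of length $2^{-u}$ together contribute norm at most $C\Theta h2^{-u/8}|b|$. Summing over $u\ge0$ gives $C\Theta h|b|$.

For a near index, (17) gives $|\Delta_lMb_J|\le4\Theta h\,2^{g_J-l}\mu_J$. The $\Delta_l$ are orthogonal, so the total near contribution has squared norm at most
$$
16\Theta^2h^2\sum_l\Big(\sum_{J:\,g_J<l}2^{g_J-l}\mu_J\Big)^2\lesssim\Theta^2h^2\sum_J\mu_J^2 .
$$
Here we used Young's convolution inequality and the injectivity of $J\mapsto g_J$. Also
$$
\sum_J\mu_J^2\le\sum_g\sum_{g'\le g}4^{g'-g}|b_{I_{g'}}|^2\lesssim|b|^2 .
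$$
Finally, $\mathbb E\Theta^2\lesssim\Lambda^2$ by (11). This proves (7) and the theorem. ∎

## Appendix B. Proof of Theorem 4.2

We use a form of Assouad's method (Tsybakov, 2009). Divide the test rows into $q$ groups of $m_0=\lfloor m/q\rfloor$ identical rows, and set any remaining rows to zero. Let $\theta_g$ be the common entry of $X'\beta^*$ in group $g$.

**Lemma B.1.** *Draw $\omega$ uniformly from $\{\pm1\}^q$, and then draw an instance given $\omega$. Let $\theta>0$, and suppose that:*

1. *flipping one sign of $\omega$ changes the conditional law of the data given $\omega$ by at most $1/10$ in total variation;*
2. *with probability at least $9/10$, the instance is admissible, $X\in\mathcal X$, and $\omega_g\theta_g\ge\theta$ for at least $9q/10$ groups.*

*Then $\mathfrak M(\mathcal X)\ge\theta^2/8$.*

*Proof.* Estimate $\omega_g$ by the sign of the average prediction in group $g$. By condition 1, this is wrong with probability at least $0.45$. For a uniformly chosen $g$, the probability that the sign is wrong, the event in condition 2 holds, and $\omega_g\theta_g\ge\theta$ is at least $0.45-0.1-0.1=1/4$. Such a group contributes at least $m_0\theta^2$ to the squared error, and $qm_0\ge m/2$. ∎

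For centered Gaussians with covariances $\Sigma,\Sigma'\succeq\mathrm{Id}$, the sum of the two Kullback–Leibler divergences is
$$
\tfrac12\mathrm{tr}\big[(\Sigma-\Sigma')\Sigma'^{-1}(\Sigma-\Sigma')\Sigma^{-1}\big]\le\tfrac12\|\Sigma-\Sigma'\|_F^2. \tag{18}
$$
By Pinsker's inequality, condition 1 holds when this is a small enough constant.

In B.1–B.3 we take $X=X_0=\sum_js_ju_jv_j^T$ and standard Gaussian noise. Write $\beta^*=\sum_j\beta_jv_j$, and let the rows in group $g$ be $\sum_jx_{gj}v_j^T$. The data reduce by sufficiency to
$$
s_j\beta_j+\mathcal N(0,1),\qquad\sqrt{m_0}\,x_{gj}+\mathcal N(0,1), \tag{19}
$$
with independent noises. Let $\alpha=(x_{gj}/s_j)$. Assumption 3.3 holds if every row of $\alpha$ has squared norm at most $\kappa a^2$ and $m_0\|\alpha\|^2\le ma^2$.

It suffices to treat each term of (2) separately, and we may assume that the term is positive. Below, $\delta>0$ is a small absolute constant.

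### B.1 The Term $R_0$

Take $q=m$, $\beta^*=Bv_1$ and $x_{g1}=\delta(1\wedge as_1)\omega_g$, with other coordinates zero. Lemma B.1 gives the bound $cB^2(1\wedge a^2s_1^2)$.

Next take $q\le\kappa$ with $s_q>0$. Let $\alpha$ be $a\sqrt q$ times the $q\times q$ identity, and let $s_g\beta_g=\delta(1\wedge Bs_q/\sqrt q)\omega_g$ for $g\le q$. Lemma B.1 gives the bound $ca^2(q\wedge B^2s_q^2)$. It remains to check that
$$
\min_k\{k\wedge\kappa+B^2s_{k+1}^2\}\le2\max_{q\le\kappa}(q\wedge B^2s_q^2).
$$
Let $q_0\le\kappa$ be the largest index with $B^2s_{q_0}^2\ge q_0$, or zero if there is none. Use $k=d$ if $q_0=\kappa$, and $k=q_0$ otherwise.

### B.2 The Term $R_1$

By B.1 we may assume $R_0\le\delta R_1$. Let $q$ attain the maximum in $R_1$, and put
$$
t^2=\frac{qR_1}{2\kappa a^2B^2},\qquad k=\#\{j:s_j>t\}.
$$
Then $V_k\ge mR_1/(2q)$. The weights $\pi_j=s_j^{-2}/V_k$, for $j\le k$, sum to one and satisfy
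$$
\pi_j\le\frac1{t^2V_k}\le\frac{4\kappa a^2B^2}{mR_1^2}. \tag{20}
$$

Since $a^2B^2s_k^2>R_1/2>R_0$, the definition of $R_0$ forces $B^2\le R_0$ and $a^2(k\wedge\kappa)\le R_0$. If $k\le\kappa$, summing (20) would give $1\le4ka^2B^2/R_1^2\le4\delta^2$, which is false. So $k>\kappa$, and (20) gives
$$
\max_j\pi_j\le4\delta^2/m .
$$

Let $\zeta_1,\dots,\zeta_k$ be independent standard Gaussian vectors in $\mathbb R^q$. Set
$$
(x_{gj})_{g\le q}=\frac{\sqrt{\delta qR_1\pi_j}}{B}\,\zeta_j,\qquad\beta_j=B\sqrt{\delta\pi_j/q}\ \langle\omega,\zeta_j\rangle .
$$

*Admissibility.* We have $\mathbb E|\beta^*|^2=\delta B^2$. The entries of $\alpha$ are independent Gaussians with variances at most $2\delta\kappa a^2\pi_j$. Since $q\pi_j\le1$, Lemma D.1(a) gives $\mathbb E\|\alpha\|^2\lesssim\delta\kappa a^2$. So with probability $1-O(\delta)$, $|\beta^*|\le B$ and $\|\alpha\|^2\le\kappa a^2$. This implies admissibility because $q\ge\kappa$.

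*Separation.* The vector of targets is $\delta\sqrt{R_1}\sum_j\pi_j\zeta_j\zeta_j^T\omega$, and
$$
\mathbb E\Big|\sum_j\pi_j\zeta_j\zeta_j^T\omega-\omega\Big|^2=q(q+1)\sum_j\pi_j^2\le8\delta^2q .
$$
By Markov's inequality, condition 2 holds with $\theta=\delta\sqrt{R_1}/2$.

*Indistinguishability.* Given $\omega$, the data (19) are centered Gaussian and independent across $j$. The sign vector enters only through the cross-covariances $\delta\sqrt{m_0R_1}\,\pi_js_j\omega$. Flipping one sign therefore gives
$$
\|\Sigma-\Sigma'\|_F^2=8\delta^2m_0R_1/V_k\le16\delta^2 .
$$
Lemma B.1 yields the bound $cR_1$.

### B.3 The Term $R_2$

Put
$$
t^2=\frac{R_2}{3a^2B^2},\qquad k'=\#\{j:s_j>t\},\qquad N_0=\Big\lfloor\frac{mR_2^2}{9B^4}\Big\rfloor,\qquad k=(k'-N_0)_+ .
$$
For this pair, the last two terms in $R_2$ are each at most $R_2/3$. So $V_k\ge R_2/3$. In particular $k\ge1$ and $k'-k=N_0$.

Let $U=V_k+N_0/s_k^2$, and let $\pi_j=U^{-1}(s_j\vee s_k)^{-2}$ for $j\le k'$. These weights sum to one, and
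$$
\sum_j\pi_j^2s_j^2\le\frac1U\le\frac3{R_2},\qquad\max_j\pi_j\le\frac1{N_0+1}\le\frac{9B^4}{mR_2^2}.
$$
Take $q=m$ and independent standard Gaussian scalars $\zeta_j$. Set
$$
x_{gj}=\frac{\sqrt{\delta R_2\pi_j}}B\,\zeta_j\omega_g,\qquad\beta_j=B\sqrt{\delta\pi_j}\,\zeta_j .
$$

*Admissibility.* We have $\mathbb E|\beta^*|^2=\delta B^2$. The rows of $\alpha$ agree up to sign and have mean squared norm at most $3\delta a^2$. So the instance is admissible with probability at least $1-4\delta$.

*Separation.* Here $\omega_g\theta_g=\delta\sqrt{R_2}\sum_j\pi_j\zeta_j^2$. Since $\mathbb E\exp(-\lambda\sum_j\pi_j\zeta_j^2)\le(1+2\lambda)^{-1/2}$, the sum exceeds $\delta$ with probability $1-O(\sqrt\delta)$. Condition 2 holds with $\theta=\delta^2\sqrt{R_2}$.

*Indistinguishability.* Given $\omega$, the data are again centered Gaussian. Flipping one sign gives
$$
\|\Sigma-\Sigma'\|_F^2\le8\delta^2\Big(\frac{mR_2^2}{B^4}\sum_j\pi_j^2+R_2\sum_j\pi_j^2s_j^2\Big)\le96\delta^2 .
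$$
Lemma B.1 yields the bound $cR_2$. This completes part 1.

### B.4 The Term $R_3$

The construction uses the classical non-identifiability of Gaussian error-in-variables models (Reiersøl, 1950). We apply Lemma B.1 with $q=1$. Let $\Omega_+=\mathrm{diag}(1/4,1/2)$ and $\Omega_-=\mathrm{diag}(1/2,1/4)$, and put $e_\pm=\Omega_\pm^{-1}(1,1)^T/5$. Then
$$
|e_\pm|\le1,\qquad\Omega_\pm e_\pm=\tfrac15(1,1)^T,\qquad e_\pm^T\Omega_\pm e_\pm=\tfrac6{25},\qquad(1,-1)e_\pm=\pm\tfrac25. \tag{21}
$$

*The case $n\ge p$.* Set the two columns of $X_0$ with smallest norms to zero, and label them as the first two. Truncate the result to rank $\lfloor d/2\rfloor$, and call it $X_1$. Each step changes the matrix by at most $\sqrt{2n}$ in operator norm, so $\|X_1-X_0\|\le3\nu$.

Let $\Xi\in\mathbb R^{n\times2}$ have independent $\mathcal N(0,\Omega_\omega)$ rows. Take
$$
X=X_1+[\Xi,0],\qquad\beta^*=(Be_\omega,0).
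$$
Give the noise in the first two training columns covariance $\mathrm{Id}-\Omega_\omega$ in each row, and let all other noise be standard Gaussian. Let every test row be $(t,-t,0,\dots,0)$, where $t=\delta a\sqrt n$. By (21), the data have the same Gaussian law for both signs, while the target is $2\omega Bt/5$.

To check admissibility, let $P$ project onto the orthogonal complement of the column space of $X_1$. Its rank is at least $n/2\ge2$. The weight vector
$$
w=P\Xi(\Xi^TP\Xi)^{-1}(t,-t)^T \tag{22}
$$
reproduces the test row, and $|w|\le\sqrt2\,t/s_{\min}(P\Xi)$.

For a $k\times2$ standard Gaussian matrix, $s_{\min}/\sqrt k$ is almost surely positive for each $k\ge2$ and tends to one in probability. So $s_{\min}(P\Xi)\ge c\sqrt n$ with probability at least $0.95$, and then $|w|\le a$ for small $\delta$. By Markov's inequality, $\|\Xi\|\le4\nu$ with probability at least $0.95$. Lemma B.1 gives the bound $ca^2B^2n\asymp R_3$.

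*The case $p>n$.* Apply the same construction to rows. Now $\Xi\in\mathbb R^{p\times2}$, and $\Xi^T$ forms the first two rows of $X$. For $i=1,2$, the noise in training row $i$ has variance $1-(\Omega_\omega)_{ii}$ in each coordinate. Let every test row be $a(\Xi e_\omega)^T$, whose leverage is at most $a^2$.

Define $\beta^*$ by (22), with $P$ projecting onto the null space of $X_1$ and $t=\delta B\sqrt p$. Then $X\beta^*=(t,-t,0,\dots,0)^T$. By (21), the law of the data again does not depend on $\omega$, and the target is $2\omega at/5$. As before, $|\beta^*|\le B$ and $\|X-X_0\|\le7\nu$ with probability at least $0.9$. Lemma B.1 gives the bound $ca^2B^2p\asymp R_3$. ∎

## Appendix C. Proof of Proposition 4.1

For part 1, repeat one admissible test point $m$ times with independent noise. The risk equals that of a randomized predictor for $m=1$, which applies one of the $m$ coordinate rules chosen uniformly. Corollary 4.2 with $m=1$ gives the claim.

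For part 2, let $r\in(n^{2/3}/2,n^{2/3}]$ be a power of two and let $s=n^{2/3}/8$. Scale down the block rows of the rank-$r$ Hadamard design from Corollary 4.2 so that its nonzero singular values are $2s,\dots,2s,s$. Let $v$ be the last right singular vector. Take $\beta^*=v/\sqrt n$, $W=0$ and standard Gaussian $\varepsilon$.

Let the first $m/2$ test rows be zero, observed with standard Gaussian noise $W_1$. Let the others equal $sv^T/\sqrt n$, observed without noise, so that their targets are $s/n$. This instance is admissible. For large $n$, standard Gaussian bounds show that with probability at least $1/2$,
$$
s_{m/2}(W_1)\ge\sqrt n/2,\qquad|Z'v|\le\sqrt n/4,\qquad\|W_1X^\dagger\|_F^2\ge cmr/s^2 .
$$
Condition on such a $W_1$, which fixes $k$ and $\ell$. There are three cases.

- If $k<r$, the prediction has mean zero.
- If $k\ge r$ and $\ell\le m/2$, write $Z'^{(\ell)}=Z'P$, where $P$ projects onto the top $\ell$ right singular vectors. Then $|Pv|\le|Z'v|/s_{m/2}(Z')\le1/2$. The last $m/2$ predictions have mean at most $s/(4n)$.
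- If $k\ge r$ and $\ell>m/2$, neither matrix is changed by truncation. The variance contributes at least $cr/s^2$ to the MSE.

In the first two cases the squared bias contributes at least $cs^2/n^2$. Both $s^2/n^2$ and $r/s^2$ are of order $n^{-2/3}$. ∎

## Appendix D. Concentration Inequalities

The following bounds use standard arguments (Hsu et al., 2012; Vershynin, 2018, Chapters 4 and 6).

**Lemma D.1.** *Let $N$ have $m$ independent $1$-subgaussian rows, and let $u\ge1$. Each of the following holds with probability at least $1-e^{-mu}$.*

*(a) For a fixed matrix $T$, $\|NT\|^2\le C(\|T\|_F^2+mu\|T\|^2)$.*

*(b) For a fixed symmetric $D$ with $\|D\|\le1/m$ and $\|D\|_F^2\le2/m$, $\|\mathrm{off}(NDN^T)\|\le Cu$.*

*Proof.* Let $\zeta$ be $1$-subgaussian and let $g$ be an independent standard Gaussian vector. If $\|T\|^2\le1/2$, then
$$
\mathbb Ee^{|T^T\zeta|^2/2}=\mathbb Ee^{\langle Tg,\zeta\rangle}\le\mathbb Ee^{|Tg|^2/2}\le e^{\|T\|_F^2}. \tag{23}
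$$
For a unit vector $f$, the vector $N^Tf$ is $1$-subgaussian. Apply (23) to $T/(\sqrt2\|T\|)$. Markov's inequality and a union bound over a $1/4$-net of size at most $9^m$ give (a).

For (b), let $E$ be a uniformly random subset of the rows, and let $\zeta_E=\sum_{i\in E}f_iN_{i\cdot}$. Then
$$
f^T\mathrm{off}(NDN^T)f=4\,\mathbb E_E\langle\zeta_E,D\zeta_{E^c}\rangle .
$$
For fixed $E$, the two vectors are independent and $1$-subgaussian. Jensen's inequality, followed by (23) with $T=2mD/3$, gives
$$
\mathbb E\exp\big(\pm\tfrac m6f^T\mathrm{off}(NDN^T)f\big)\le e^m .
$$
The same net argument gives (b). ∎
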